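# Tomography of energy-limited quantum channels: optimal number of uses and probe energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many uses of an unknown infinite-dimensional quantum channel are needed to learn it in the energy-constrained diamond norm. The channel is only assumed to amplify energy by a bounded factor. For a fixed number $n$ of bosonic modes, inputs with mean photon number at most $\bar n\ge1$ per mode, and accuracy $\varepsilon$, the answer is of order $\bar n^{4}\varepsilon^{-4}\log^2(1/\varepsilon)$ if $n=1$ and $\bar n^{4n}\varepsilon^{-4n}\log(1/\varepsilon)$ if $n\ge2$. If the probes must obey the same energy constraint as the inputs, it is of order $\bar n^{4n}\varepsilon^{-4n-2}$. We obtain the order for every probe energy budget and every Hamiltonian with polynomial level growth. The lower bounds allow adaptive learners with unlimited quantum memory, and a nonadaptive learner attains them.

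## 1. Introduction and overview of the main result

Process tomography is the task of estimating a quantum channel by sending probe states through it. In finite dimensions its cost is now well understood. A $D$-dimensional unitary needs $\Theta(D^2/\varepsilon)$ uses for diamond-norm error $\varepsilon$ [11]. A general channel can be learned from $O(D^4/\varepsilon^2)$ uses [18, 4], and corresponding lower bounds appear in [10, 5].

Optical channels act on infinite-dimensional spaces. Their tomography has been practised for many years, usually with a photon-number cutoff [15, 22]. The standard loss in this setting is the energy-constrained diamond norm [23, 25], but little is known about the cost of learning in this norm. Mele et al. [19] bounded the sample complexity of energy-constrained *states*, and that of Gaussian states was recently determined [6]. For *processes*, the survey [17] records guarantees only for Gaussian unitaries [7].

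Existing results leave a wide gap for general $n$-mode channels. A channel may ignore its input and prepare a state, so [19] gives a lower bound of order $\bar n^{2n}\varepsilon^{-2n}$. Cutting the input and output off at $D\asymp\bar n^n\varepsilon^{-2n}$ levels and applying [18] gives an upper bound of order $\bar n^{4n}\varepsilon^{-8n-2}$. We know of no earlier work that closes this gap. Three questions arise.

- How many uses are necessary and sufficient?
- For Gaussian unitaries, sufficiently energetic probes make the number of uses independent of $\varepsilon$ [7]. How much does probe energy help for general channels?
- Do adaptivity and quantum memory between uses reduce either cost?

Theorem 3.1 answers all three. Let $E$ be the energy bound in the loss, and suppose that about $dx^\alpha$ levels have energy below $xE$. For $n$ modes with a bound on the mean photon number, $d=\bar n^n$ and $\alpha=n$. Table 1 summarizes the result.

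**Table 1.** Optimal number of uses, up to constants, when each probe has mean energy at most $\lambda E$. The last column gives the order of $\lambda$ beyond which more energy does not help.

| Scenario | $\lambda=1$ | $\lambda=\infty$ | Saturation point |
|---|---|---|---|
| I. $\alpha<1$ | $d^4\varepsilon^{-4\alpha-2}$ | $d^4\varepsilon^{-2\alpha-2}$ | $\varepsilon^{-2\alpha}$ |
| II. $\alpha=1$ | $d^4\varepsilon^{-6}$ | $d^4\varepsilon^{-4}\log^2(1/\varepsilon)$ | $\varepsilon^{-2}/\log^2(1/\varepsilon)$ |
| III. $\alpha>1$ | $d^4\varepsilon^{-4\alpha-2}$ | $d^4\varepsilon^{-4\alpha}\log(1/\varepsilon)$ | $\varepsilon^{-2}/\log(1/\varepsilon)$ |

The scenarios differ in which transitions are hardest to learn.

- **I.** Rare transitions from low to high energy dominate the cost.
- **II.** All pairs of an input scale and a higher output scale contribute equally, which gives two logarithms. A single mode falls in this scenario.
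- **III.** Transitions between comparable energies dominate. Each scale contributes equally, which gives one logarithm.

The upper bound transfers an idea of He, Huang and He [12] from functional principal component analysis. They write a smooth covariance in factored form and measure perturbations of the factor in the norm $\|(I+\eta\Gamma)^{1/2}\,\cdot\,\|_F$, where $\Gamma$ is a diagonalized roughness penalty. As in Paul and Peng [20], the leading error lies in the tangent space of the low-rank manifold, so a bivariate object can be estimated at a univariate rate.

We factor the Choi operator of the channel and use the same norm, with the Hamiltonian in place of $\Gamma$ and $1/E$ in place of $\eta$. Noise in a high-energy block of the factor then matters only along the row space of a low-energy block. There are three differences from [12]: the rank is unbounded and must be chosen anew at each energy scale, the loss is a supremum over inputs, and the experiment must itself be designed.

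Other ingredients also have precedents. The set of matrix entries that we estimate is a hyperbolic cross, a classical device in approximation theory. Random purification [24, 9] was used for state tomography in [21], and Mele and Bittel [18] combined it with operator-norm control of the noise to learn finite-dimensional channels. The link between copies of a pure state and coherent states is familiar from [3].

Our lower bound builds on dimension counting for polynomials in the queried operator [8, 1, 10]. The additional step is an identity for the *mean* degree of the polynomial. It charges each energy scale separately, and so yields both the logarithms and the energy bound.

Section 2 formulates the problem and Section 3 states the main result. Sections 4 and 5 develop the tools for the upper and lower bounds. Section 6 combines them, and Section 7 lists some remaining questions.

**Notations.** The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. A standard Gaussian matrix has independent circular complex Gaussian entries of variance one. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters $\alpha,C_0,\kappa$ introduced below. In Section 5.1 they are universal.

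## 2. Channel learning under energy constraints

### 2.1 Energy levels

Let $H=\sum_{a\ge1}h_a|a\rangle\langle a|$ act on a separable Hilbert space $\mathcal H$, with $0=h_1\le h_2\le\cdots$. Fix $E>0$ and put
$$G=I+H/E,\qquad g_a=1+h_a/E,\qquad D(x)=\#\{a:g_a\le x\}.$$

**Condition 1.** For some $d\ge1$, $\alpha>0$ and $C_0\ge1$, we have $D(x)\le C_0dx^\alpha$ for $x\ge1$, and $D(x)\ge dx^\alpha/C_0$ for $x\ge2$.

For example, let $H$ be the $k$th power of the total photon number of $n$ modes, where $k\ge1$, and let $E=(n\bar n)^k$ with $\bar n\ge1$. Then
$$D(x)=\binom{\lfloor n\bar n(x-1)^{1/k}\rfloor+n}{n}.$$
The inequalities $(m/n)^n\le\binom mn\le(em/n)^n$ give Condition 1 with $d=\bar n^n$, $\alpha=n/k$ and $C_0=(2e)^n$.

### 2.2 Energy-limited channels and the loss

Without a restriction on its output, a channel could prepare an arbitrary state of $\mathcal H$, and no finite number of uses would suffice. We impose the usual condition of energy-limitedness [25].

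**Condition 2.** For a fixed $\kappa\ge1$, the channel $\mathcal N$ on $\mathcal H$ satisfies $\operatorname{tr}H\mathcal N(\omega)\le\kappa(\operatorname{tr}H\omega+E)$ for every state $\omega$.

Let $\mathcal C_\kappa$ be the class of these channels. No assumption is made on Gaussianity or Kraus rank. The loss is
$$\|\Delta\|_{\diamond,E}=\sup\big\{\|(\mathrm{id}\otimes\Delta)(\omega)\|_1:\ \operatorname{tr}(I\otimes H)\omega\le E\big\},$$
where $\omega$ ranges over states of a reference system and the input.

### 2.3 Learners and their costs

A learner uses $\mathcal N$ a fixed number $N$ of times. It may keep an arbitrary quantum memory and apply arbitrary operations between uses. A final measurement returns a channel $\widehat{\mathcal N}$. The learner is *$\varepsilon$-accurate* if
$$\mathbb P\big(\|\widehat{\mathcal N}-\mathcal N\|_{\diamond,E}\le\varepsilon\big)\ge2/3\qquad\text{for every }\mathcal N\in\mathcal C_\kappa .$$
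Let $\omega_t$ be the marginal state entering the $t$th use, averaged over all earlier randomness. The *probe energy* is
$$\mathcal E=\sup_{\mathcal N\in\mathcal C_\kappa}\sum_{t=1}^N\operatorname{tr}H\omega_t .$$
A learner is *nonadaptive* if it prepares all probes before the first use and measures all outputs at the end.

## 3. Main result: number of uses and probe energy

Define
$$\mathcal R_\alpha(\varepsilon)=\begin{cases}\varepsilon^{-2\alpha-2},&\alpha<1,\\ \varepsilon^{-4}\log^2(1/\varepsilon),&\alpha=1,\\ \varepsilon^{-4\alpha}\log(1/\varepsilon),&\alpha>1.\end{cases}$$

**Theorem 3.1.** *Assume Condition 1. There is $\varepsilon_0>0$, depending only on $\alpha,C_0,\kappa$, such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

*(i) There is a nonadaptive $\varepsilon$-accurate learner with*
$$N\lesssim d^4\mathcal R_\alpha(\varepsilon)\qquad\text{and}\qquad\mathcal E\lesssim E\,d^4\varepsilon^{-4\alpha-2}.$$

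*(ii) Every $\varepsilon$-accurate learner has*
$$N\gtrsim d^4\mathcal R_\alpha(\varepsilon)\qquad\text{and}\qquad\mathcal E\gtrsim E\,d^4\varepsilon^{-4\alpha-2}.$$

Thus one nonadaptive learner minimizes both costs at once, up to constants. Table 1 follows from the next statement.

**Corollary 3.2.** *Under the same assumptions, require $\operatorname{tr}H\omega_t\le\lambda E$ for every use, where $0<\lambda\le\infty$. Then the least number of uses of an $\varepsilon$-accurate learner is of order*
$$d^4\big\{\mathcal R_\alpha(\varepsilon)+\lambda^{-1}\varepsilon^{-4\alpha-2}\big\},$$
*with constants independent of $\lambda$.*

*Proof.* The lower bound follows from part (ii) and $\mathcal E\le N\lambda E$. For the upper bound, add uses with input $|1\rangle$ to the learner of part (i) until $N\ge\mathcal E/(\lambda E)$. Then permute the uses uniformly at random. Each use now has mean input energy $\mathcal E/N$. ∎

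The proof of Theorem 3.1 has four steps. Section 4.1 shows that only a hyperbolic cross of blocks of the Choi operator needs to be estimated. Sections 4.2 and 4.3 estimate these blocks and control the error uniformly over inputs. Section 5.1 bounds what an adaptive learner can find out about one unknown isometry. Section 5.2 places many such isometries in a single channel.

We use three known results.

**(K1) Random purification** [24, 9]. For all $r$ and $m$ there is a channel that maps $\rho^{\otimes m}$ to $\mathbb E_U(|\psi_U\rangle\langle\psi_U|)^{\otimes m}$ for every state $\rho$ on $\mathbb C^r$. Here $U$ is a Haar unitary and $\psi_U=\operatorname{vec}(\rho^{1/2}U)\in\mathbb C^r\otimes\mathbb C^r$.

**(K2) Latała's inequality** [14]. If $Z$ has independent centered Gaussian entries with variances $v_{st}$, then
$$(\mathbb E\|Z\|^2)^{1/2}\le C\Big\{\max_s\Big(\sum_tv_{st}\Big)^{1/2}+\max_t\Big(\sum_sv_{st}\Big)^{1/2}+\Big(\sum_{s,t}v_{st}^2\Big)^{1/4}\Big\}$$
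for a universal $C$. The cited bound is for $\mathbb E\|Z\|$ and real entries. The form above follows by separating real and imaginary parts and using the equivalence of moments of Gaussian norms.

**(K3) Concentration on the unitary group** [16]. If $U$ is a Haar unitary of size $R$ and $f$ is $\ell$-Lipschitz for $\|\cdot\|_F$, then $\mathbb P\{f(U)\le\mathbb Ef(U)-t\}\le\exp(-cRt^2/\ell^2)$ for $t>0$, with a universal $c>0$.

## 4. Local geometry of the Choi operator

### 4.1 The factor and its weighted norm

Let $V:\mathcal H\to\mathcal H\otimes\mathcal F$ be a Stinespring isometry of $\mathcal N$. Define the array $F_{(a,b),e}=\langle b,e|V|a\rangle$, where $a$, $b$ and $e$ index the input, output and environment. The Choi matrix of $\mathcal N$ is $J=FF^*$, understood entrywise.

For any array $X_{(a,b),e}$, let $X^\flat$ be the same array with rows $(b,e)$ and columns $a$. Let $\sharp$ be the inverse rearrangement. Thus $F^\flat=V$. If $S$ acts on the index $a$, we abbreviate $S\otimes I$ to $S$, and then $(SX)^\flat=X^\flat S^{\mathsf T}$.

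By purification, the supremum defining the loss can be restricted to pure inputs $\sum_aS|a\rangle\otimes|a\rangle$. Such an input has marginal $\sigma=S^{\mathsf T}\bar S$ and produces the output $SJS^*$. It satisfies the energy constraint exactly when
$$\|S\|_F=1,\qquad\|(I+H/E)^{1/2}S^{\mathsf T}\|_F^2\le2. \tag{1}$$
We call such an $S$ *admissible*. The second norm in (1) is the penalty-weighted norm of [12].

Put $j(a)=\lfloor\log_2g_a\rfloor$, and let $\Pi_j$ project onto the levels with $j(a)=j$. Let $P_j$ project onto the span of the $|a,b\rangle$ with $\max\{j(a),j(b)\}=j$. With $D_j=D(2^{j+1})$, we have
$$D_j\asymp d2^{\alpha j},\qquad\operatorname{rank}\Pi_{\le j}\le D_j,\qquad\operatorname{rank}P_{\le j}\le D_j^2 .$$
Write $F_j=P_jF$, $J_{ij}=F_iF_j^*$ and $f_j=\|SF_j\|_F$.

**Lemma 4.1.** *For $\mathcal N\in\mathcal C_\kappa$ and admissible $S$,*
$$\sum_{j\ge0}2^jf_j^2\le C_\kappa:=6\kappa+18. \tag{2}$$
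*The map $\mathcal N_L$ with Choi matrix $\sum_{i+j\le L}J_{ij}$ satisfies $\|\mathcal N-\mathcal N_L\|_{\diamond,E}\le3C_\kappa2^{-L/2}$. Moreover, $\mathcal C_\kappa$ is totally bounded in $\|\cdot\|_{\diamond,E}$.*

*Proof.* We have
$$F_j^\flat=\Pi_jV-\Pi_jV\Pi_{>j}+\Pi_{<j}V\Pi_j,$$
where projections on the left act on the output. Therefore
$$f_j^2\le3\operatorname{tr}\Pi_j\mathcal N(\sigma)+3\operatorname{tr}\Pi_{\ge j}\sigma .$$
Condition 2 and (1) give
$$\sum_j2^j\operatorname{tr}\Pi_j\mathcal N(\sigma)\le\operatorname{tr}G\mathcal N(\sigma)\le2(1+\kappa),\qquad\sum_j2^j\operatorname{tr}\Pi_{\ge j}\sigma\le2\operatorname{tr}G\sigma\le4 .$$
This proves (2).

Since $\Pi_{\le j}V\Pi_{\le j}S^{\mathsf T}\to VS^{\mathsf T}$ in Frobenius norm, $SF=\sum_jSF_j$. The Cauchy–Schwarz inequality gives
$$\sum_{i+j=l}\|SJ_{ij}S^*\|_1\le\sum_{i+j=l}f_if_j=2^{-l/2}\sum_{i+j=l}(2^{i/2}f_i)(2^{j/2}f_j)\le C_\kappa2^{-l/2}.$$
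Summing over $l>L$ proves the second assertion. For each $L$, the maps $\mathcal N_L$ lie in a bounded subset of a finite-dimensional space, which proves the third. ∎

### 4.2 A Gaussian working model

**Lemma 4.2.** *Let $Q_1,\dots,Q_s$ be mutually orthogonal projections of finite rank, and let $\mu>0$. From a Poisson$(\mu)$ number of copies of an unknown state $\rho$, one can produce independent matrices distributed as $Y_tY_t^*$, where*
$$Y_t=(Q_t\rho Q_t)^{1/2}+\mu^{-1/2}\Gamma_t,\qquad t=1,\dots,s,$$
*and $\Gamma_t$ is a square standard Gaussian matrix on the range of $Q_t$.*

*Proof.* Measure each copy with the projections $Q_1,\dots,Q_s$ and $I-\sum_tQ_t$. By Poisson splitting, the outcome counts are independent. Fix $Q=Q_t$, and put $r=\operatorname{rank}Q$ and $w=\operatorname{tr}Q\rho$. We hold a Poisson$(\mu w)$ number $m$ of copies of $Q\rho Q/w$.

Apply (K1) to these copies. Embed the result in the $m$-particle sector of the bosonic Fock space over $\mathbb C^r\otimes\mathbb C^r$. A Poisson mixture of tensor powers of a vector is a phase-averaged coherent state. So we obtain the average, over $U$ and a uniform phase $\phi$, of the coherent states with amplitude
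$$e^{\mathrm i\phi}\sqrt\mu\,\operatorname{vec}\{(Q\rho Q)^{1/2}U\}.$$
This also holds when $w=0$.

Heterodyne measurement returns the amplitude plus standard Gaussian noise. Divide the outcome by $\sqrt\mu$, view it as an $r\times r$ matrix $Y$, and report $YY^*$. Right multiplication by $e^{-\mathrm i\phi}U^*$ changes neither $YY^*$ nor the law of the noise, which proves the claim. ∎

### 4.3 Supremum of the estimation error

We estimate all blocks $J_{ij}$ with $i+j=l$ in a single experiment. Fix $l\ge0$ and an accuracy $0<\xi\le1$. For $0\le j\le l$ and $j(a)\le l$, put
$$w_j=2^jD_jD_{l-j}^2,\qquad\nu_a=\frac1{\xi^2g_a}\sum_{j=j(a)}^{l}w_j . \tag{3}$$
Set $\nu_a=0$ for all other levels. Let $\mu=\sum_a\nu_a$ and $\tau=\operatorname{diag}(\nu_a/\mu)$.

Send the probe $\sum_a\tau_{aa}^{1/2}|a\rangle|a\rangle$ through the channel a Poisson$(\mu)$ number of times. Each use yields $\rho=\tau^{1/2}J\tau^{1/2}$. Apply Lemma 4.2 with the projections $Q=P_i+P_j$ for $i<j$ and $i+j=l$, together with $Q=P_{l/2}$ if $l$ is even.

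Each $Q$ commutes with $\tau$, and $\tau$ is invertible on the range of $Q$. Multiplying the reported matrix by $\tau^{-1/2}$ on both sides gives a matrix distributed as $YY^*$, where
$$Y=\tilde F+Z,\qquad\tilde F\tilde F^*=QJQ .$$
Here $\tilde F$ is square and nonrandom. The entries of $Z$ are independent circular Gaussians, with variance $1/\nu_a$ in row $(a,b)$. Let $\widehat J_{ij}=P_iYY^*P_j$ and $\widehat J_{ji}=\widehat J_{ij}^*$.

**Proposition 4.3.** *For every $\mathcal N\in\mathcal C_\kappa$,*
$$\mathbb E\sup_{S\ \mathrm{admissible}}\ \sum_{i+j=l}\|S(\widehat J_{ij}-J_{ij})S^*\|_1\lesssim2^{-l/2}\xi .$$

*Proof.* Fix $i\le j$ with $i+j=l$. Write $Y_i=P_iY$, and likewise for $\tilde F$ and $Z$. Zero blocks are ignored. We have $\|S\tilde F_i\|_F=f_i$, $\|S\tilde F_j\|_F=f_j$ and
$$\widehat J_{ij}-J_{ij}=Y_iZ_j^*+Z_i\tilde F_j^* . \tag{4}$$

We first reduce the number of noise columns. Suppose $i<j$. Choose, as a measurable function of $Y_i$, an isometry $O$ with $\operatorname{rank}P_i$ columns such that $Y_i=Y_iOO^*$. Then
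$$Y_iZ_j^*=(Y_iO)(Z_jO)^* .$$
Put $Z_i^\circ=Z_i$ and $Z_j^\circ=Z_jO$. Given $Z_i$, the entries of $Z_j^\circ$ are still independent Gaussians with variances $1/\nu_a$. If $i=j$, put $Z_i^\circ=Z_i$.

This defines independent Gaussian arrays $Z_0^\circ,\dots,Z_l^\circ$. Each $Z_j^\circ$ has at most $D_{l-j}^2$ columns. For $j>l/2$ this holds by the choice of $O$. For $j\le l/2$ it holds because $\operatorname{rank}Q\le D_{l-j}^2$.

Let $z_j=\|SZ_j^\circ\|_F$. By (4) and its adjoint, for all $i+j=l$,
$$\|S(\widehat J_{ij}-J_{ij})S^*\|_1\le f_iz_j+z_if_j+z_iz_j .$$
Put $\zeta^2=\sum_j2^jz_j^2$. By (2) and the Cauchy–Schwarz inequality,
$$\sum_{i+j=l}\|S(\widehat J_{ij}-J_{ij})S^*\|_1\le2^{-l/2}\big(2C_\kappa^{1/2}\zeta+\zeta^2\big). \tag{5}$$

Next we remove the dependence on $S$. Stack the matrices $2^{j/2}(Z_j^\circ)^\flat G^{-1/2}$, $0\le j\le l$, vertically to form $\mathcal Z$. By (1),
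$$\zeta^2=\|\mathcal ZG^{1/2}S^{\mathsf T}\|_F^2\le2\|\mathcal Z\|^2 . \tag{6}$$

It remains to bound $\|\mathcal Z\|$. The matrix has independent entries and at most $D_l$ nonzero columns. Its $j$th block has at most $D_jD_{l-j}^2=2^{-j}w_j$ nonzero rows. An entry of this block in column $a$ vanishes unless $j(a)\le j$, and otherwise has variance at most
$$\frac{2^j}{g_a\nu_a}=\frac{\xi^22^j}{\sum_{j'=j(a)}^lw_{j'}} .$$
Hence the variances in each column sum to at most $\xi^2$. Each variance is also at most
$$\frac{\xi^2}{D_jD_{l-j}^2}\lesssim\frac{\xi^2}{d^32^{\alpha l}}\lesssim\frac{\xi^2}{D_l}.$$
So every row sum is $O(\xi^2)$, and the sum of the squared variances is $O(\xi^4)$. Now (K2) gives $\mathbb E\|\mathcal Z\|^2\lesssim\xi^2$. Combine this with (5), (6) and $\xi\le1$. ∎

## 5. Behavior of adaptive learners

### 5.1 Learning one isometry

Let $s,r,m$ be positive integers with $m\le sr$, and put $p=srm$. Let $\mathcal K\subset\mathbb C^r\otimes\mathbb C^m$ be a subspace of dimension $R\ge\max\{s,rm/2\}$. Let $W:\mathbb C^s\to\mathcal K$ be a Haar isometry. Its rearrangement $W^\sharp$ is an $sr\times m$ matrix.

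**Lemma 5.1.** *There are universal $c_1,c_2>0$ such that, for every fixed $X$,*
$$\mathbb P\big(\|W^\sharp-X\|_1\le c_1\sqrt{sm}\big)\le e^{-c_2p}.$$

*Proof.* For a random matrix $A$, the inequality $\|A\|_F^2\le\|A\|_1\|A\|$ and the Cauchy–Schwarz inequality give
$$(\mathbb E\|A\|_F)^2\le\mathbb E\|A\|_1\,\mathbb E\|A\| . \tag{7}$$

Let $\Gamma_0$ be an $rm\times s$ standard Gaussian matrix, and let $\Gamma$ be obtained by projecting its columns onto $\mathcal K$. We may realize $W$ through the polar decomposition $\Gamma=W|\Gamma|$, in which $W$ and $|\Gamma|$ are independent. Unitary invariance gives $\mathbb E|\Gamma|=\beta I$ for a scalar $\beta$. By (7) and (K2),
$$\beta s=\mathbb E\|\Gamma\|_1\gtrsim sR/\sqrt R,$$
so $\beta\gtrsim\sqrt{rm}$.

Since $\mathbb E(\Gamma_0\mid W)=\beta W$, Jensen's inequality and (K2) yield
$$\mathbb E\|W^\sharp\|\le\beta^{-1}\mathbb E\|\Gamma_0^\sharp\|\lesssim\frac{\sqrt{sr}+\sqrt m}{\sqrt{rm}}\lesssim\sqrt{s/m}.$$
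As $\|W^\sharp\|_F^2=s$, another application of (7) gives $\mathbb E\|W^\sharp\|_1\ge2c_1\sqrt{sm}$ for a universal $c_1>0$. The isometries $W$ and $-W$ have the same law, so the triangle inequality gives $\mathbb E\|W^\sharp-X\|_1\ge2c_1\sqrt{sm}$.

Finally, view $W$ as the first $s$ columns of a Haar unitary on $\mathcal K$. The function $\|W^\sharp-X\|_1$ is $\sqrt m$-Lipschitz. By (K3), the probability in question is at most $\exp(-cc_1^2Rs)$, and $Rs\ge p/2$. ∎

Now identify $\mathbb C^s$ with a subspace of the input, with projection $\Pi$. Identify $\mathbb C^r\otimes\mathbb C^m$ with a subspace of the joint output and environment. Consider the channels with Stinespring isometries
$$V_W=V_0+\sqrt\delta\,W\Pi,\qquad V_0^*V_0=I-\delta\Pi,\qquad\operatorname{range}V_0\perp\mathcal K, \tag{8}$$
where $V_0$ and $\delta\in[0,1]$ are fixed.

**Proposition 5.2.** *Let an adaptive learner use the channel (8) and return a matrix $\widehat X$. Put $\bar N=\mathbb E_W\sum_t\operatorname{tr}\Pi\omega_t$. Then, for a universal $C_2$,*
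$$\mathbb P\big(\|\widehat X-W^\sharp\|_1\le c_1\sqrt{sm}\big)\le C_2\frac{\delta\bar N}{p}+2e^{-c_2p/2}.$$

*Proof.* Purify all operations of the learner and retain all environments. Before the final measurement, the state is a unit vector $\Psi(W)$. It is obtained from a fixed vector by alternating $V_W$ with fixed isometries. Hence
$$\Psi(W)=\sum_{k=0}^N\Psi_k(W),$$
where $\Psi_k$ is a homogeneous polynomial of degree $k$ in the $p$ entries of $W$, with vector coefficients. No complex conjugates of these entries occur.

We compute the mean degree. Replace $W$ by $e^{\mathrm i\phi}W$. By (8),
$$V_{e^{\mathrm i\phi}W}^*\,(-\mathrm i\partial_\phi)V_{e^{\mathrm i\phi}W}=\delta\Pi .$$
Differentiate $\Psi$ by the product rule. In the term belonging to use $t$, all later isometries cancel in the inner product with $\Psi$. Therefore
$$\big\langle\Psi(e^{\mathrm i\phi}W),-\mathrm i\partial_\phi\Psi(e^{\mathrm i\phi}W)\big\rangle=\delta\sum_t\operatorname{tr}\Pi\omega_t,$$
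where $\omega_t$ is computed for $e^{\mathrm i\phi}W$. Averaging over $\phi$ and $W$ gives
$$\sum_kk\,\mathbb E\|\Psi_k(W)\|^2=\delta\bar N . \tag{9}$$

Choose a universal $\theta>0$ with $\theta\log\{e(1+1/\theta)\}\le c_2/2$, and put $K=\lfloor\theta p\rfloor$. Let $Q$ project onto the span of the coefficients of $\Psi_0,\dots,\Psi_K$. Counting monomials gives
$$\operatorname{rank}Q\le\binom{K+p}{K}\le e^{c_2p/2}.$$
Terms of different degrees are orthogonal on average, by phase invariance. Thus (9) implies
$$\mathbb E\|(I-Q)\Psi\|^2\le\sum_{k>K}\mathbb E\|\Psi_k\|^2\le\frac{\delta\bar N}{\theta p}.$$

Let $\mathsf M$ be the final measurement, and let $\mathcal B(W)=\{X:\|X-W^\sharp\|_1\le c_1\sqrt{sm}\}$. Split $\Psi$ into $Q\Psi$ and $(I-Q)\Psi$, and use $\|Q\Psi\|\le1$. The success probability is at most
$$2\,\mathbb E\|(I-Q)\Psi\|^2+2\,\mathbb E\operatorname{tr}\{Q\,\mathsf M(\mathcal B(W))\,Q\}.$$
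By Fubini's theorem and Lemma 5.1, the last expectation equals
$$\int\mathbb P\{X\in\mathcal B(W)\}\operatorname{tr}\{Q\,\mathsf M(dX)\,Q\}\le e^{-c_2p}\operatorname{rank}Q .$$
The result follows with $C_2=2/\theta$. ∎

### 5.2 A multiscale family of channels

For $j\ge0$, put $q_j=\lceil d\rceil2^{j+1}$ and $x_j=2^{j/\alpha}$. Define the sets of levels
$$B_j=(q_j,2q_j],\qquad A_j=(2q_j,3q_j],\qquad T_j=(3q_j,4q_j].$$
The sets $B_j$ are pairwise disjoint and will serve as outputs. The sets $A_0,T_0,A_1,T_1,\dots$ are pairwise disjoint and will serve as inputs.

Condition 1 gives
$$\{a/(C_0d)\}^{1/\alpha}\le g_a\le\max\{2,(C_0a/d)^{1/\alpha}\}.$$
So, for some $C_1\ge1$ depending only on $\alpha$ and $C_0$,
$$x_j/C_1\le g_a\le C_1x_j\qquad\text{for }q_j<a\le4q_j . \tag{10}$$

Fix an integer $M\ge3$. Let $\mathcal J=\{j:2M/3\le j\le M\}$ and, for $0\le u\le M$, let $\mathcal J_u=\{j\in\mathcal J:j\ge u\}$. For $j\in\mathcal J$, write $j'=M-j$. Let $\mathcal F_j$ have the orthonormal basis $\{|a,b\rangle:a\in A_{j'},\ 1\le b\le q_{j'}\}$, so that its dimension is $m_j=q_{j'}^2\ge4$.

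For $j\in\mathcal J_u$, define
$$p_{uj}=q_uq_jm_j,\qquad\Lambda_u=\sum_{j\in\mathcal J_u}x_jp_{uj},\qquad\pi_{uj}=\frac{x_jp_{uj}}{\Lambda_u},\qquad\delta_{uj}=\frac{\pi_{uj}x_u}{C_1^2x_j}. \tag{11}$$
Then $\sum_j\pi_{uj}=1$ and $\delta_u:=\sum_j\delta_{uj}\le1$.

For $j\in\mathcal J$, take independent Haar isometries
$$W_j:\mathbb C^{T_0\cup\dots\cup T_j}\longrightarrow\mathbb C^{B_j}\otimes\mathcal F_j .$$
They exist because the domain has dimension less than $2q_j\le q_jm_j/2$. Let $W_{uj}$ be the restriction of $W_j$ to $\mathbb C^{T_u}$. With environment $\mathcal H\oplus\bigoplus_{j\in\mathcal J}\mathcal F_j$, define
$$V|a\rangle=\begin{cases}q_{j'}^{-1/2}\sum_{b\le q_{j'}}|b\rangle\otimes|a,b\rangle,&a\in A_{j'},\ j\in\mathcal J,\\[3pt]\sqrt{1-\delta_u}\,|1\rangle\otimes|a\rangle+\sum_{j\in\mathcal J_u}\sqrt{\delta_{uj}}\,W_j|a\rangle,&a\in T_u,\ u\le M,\\[3pt]|1\rangle\otimes|a\rangle,&\text{otherwise}.\end{cases}$$
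The subspaces
$$\mathbb C^{\{1,\dots,q_{j'}\}}\otimes\mathcal F_j,\qquad\mathbb C^{B_j}\otimes\mathcal F_j\quad(j\in\mathcal J),\qquad|1\rangle\otimes\mathcal H \tag{12}$$
are mutually orthogonal, since $q_{j'}\le q_j$. Hence $V$ is an isometry. Let $\mathcal N_W$ be its channel.

**Lemma 5.3.** *Every $\mathcal N_W$ belongs to $\mathcal C_1\subset\mathcal C_\kappa$. Moreover, any channel $\widehat{\mathcal N}$ determines matrices $\widehat X_{uj}$, without reference to $W$, such that for every $u\le M$,*
$$\|\widehat{\mathcal N}-\mathcal N_W\|_{\diamond,E}\ge\frac1{2C_1^2\sqrt{x_M}}\sum_{j\in\mathcal J_u}\pi_{uj}e_{uj},\qquad e_{uj}=\frac{\|\widehat X_{uj}-W_{uj}^\sharp\|_1}{\sqrt{q_um_j}} . \tag{13}$$

*Proof.* The output Hamiltonian preserves each subspace in (12). Let $\psi$ be a unit input vector, with components $\psi_{A_i}$ and $\psi_{T_u}$ on the indicated levels.

The component of $V\psi$ in the first subspace has squared norm $\|\psi_{A_{j'}}\|^2$, and its output levels all lie below $A_{j'}$. The component in the second has squared norm $\sum_{u\le j}\delta_{uj}\|\psi_{T_u}\|^2$, and its output levels have energy at most $EC_1x_j$. The component in the third has zero energy. By (10) and (11), the output energy is at most
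$$\sum_{j\in\mathcal J}\sum_{a\in A_{j'}}h_a|\psi_a|^2+E\sum_u\frac{x_u}{C_1}\|\psi_{T_u}\|^2\le E\sum_ag_a|\psi_a|^2=\langle\psi,H\psi\rangle+E .$$
This proves Condition 2 with $\kappa=1$.

Fix $u$, and take $S$ diagonal and nonnegative, with
$$S_{aa}^2=\frac1{2C_1x_uq_u}\quad(a\in T_u),\qquad S_{aa}^2=\frac{\pi_{uj}}{2C_1x_{j'}q_{j'}}\quad(a\in A_{j'},\ j\in\mathcal J_u).$$
By (10), the sum of $g_aS_{aa}^2$ over these levels is at most one. Putting the remaining mass on level $1$ makes $S$ admissible.

Consider the block of $SJS^*$ with rows $T_u\times B_j$ and columns $A_{j'}\times\{1,\dots,q_{j'}\}$. By the definition of $V$, it equals $\gamma_{uj}W_{uj}^\sharp$. Since $x_jx_{j'}=x_M$,
$$\gamma_{uj}=\Big(\frac1{2C_1x_uq_u}\cdot\frac{\pi_{uj}}{2C_1x_{j'}q_{j'}}\cdot\frac{\delta_{uj}}{q_{j'}}\Big)^{1/2}=\frac{\pi_{uj}}{2C_1^2\sqrt{x_Mq_um_j}} .$$
Let $\widehat X_{uj}$ be the corresponding block of the output of $\widehat{\mathcal N}$, divided by $\gamma_{uj}$. As $j$ varies, these blocks have disjoint row sets and disjoint column sets. The trace norm of a matrix is at least the sum of the trace norms of such blocks, which gives (13). ∎

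## 6. Proof of Theorem 3.1

**Part (i).** Fix $L\ge1$. For each $0\le l\le L$, run the experiment of Section 4.3 with accuracy
$$\xi_l=2^{-(L-l)(2+\alpha)/4}.$$
Let $\widetilde{\mathcal N}$ be the linear map with Choi matrix $\sum_{i+j\le L}\widehat J_{ij}$. Lemma 4.1 and Proposition 4.3 give
$$\mathbb E\|\widetilde{\mathcal N}-\mathcal N\|_{\diamond,E}\lesssim2^{-L/2}+\sum_{l\le L}2^{-l/2}\xi_l=2^{-L/2}\Big(1+\sum_{l\le L}2^{-\alpha(L-l)/4}\Big)\lesssim2^{-L/2}.$$
Choose $L$ with $2^L\asymp\varepsilon^{-2}$ so that this expectation is at most $\varepsilon/40$. Then $\|\widetilde{\mathcal N}-\mathcal N\|_{\diamond,E}\le\varepsilon/4$ with probability at least $0.9$.

By Lemma 4.1, $\mathcal C_\kappa$ has a finite $\varepsilon/4$-net. Let $\widehat{\mathcal N}$ be a point of this net closest to $\widetilde{\mathcal N}$. On the event above, its error is at most $3\varepsilon/4$.

We now count the uses. In experiment $l$, we have $w_j\asymp d^32^{2\alpha l}2^{(1-\alpha)j}$ and
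$$\sum_{a:\,j(a)\le j}g_a^{-1}\lesssim d\sum_{u\le j}2^{(\alpha-1)u}.$$
By (3), its mean number of uses satisfies
$$\mu_l\lesssim\xi_l^{-2}d^42^{2\alpha l}\,\Sigma(l),\qquad\Sigma(l):=\sum_{0\le u\le j\le l}2^{(1-\alpha)(j-u)}\asymp\begin{cases}2^{(1-\alpha)l},&\alpha<1,\\(l+1)^2,&\alpha=1,\\l+1,&\alpha>1.\end{cases}$$
Here $\xi_l^{-2}=2^{(L-l)(1+\alpha/2)}$, and $1+\alpha/2<\max\{1+\alpha,2\alpha\}$. The sum over $l$ is therefore dominated by its last term:
$$\sum_{l\le L}\mu_l\lesssim d^42^{2\alpha L}\Sigma(L)\asymp d^4\mathcal R_\alpha(\varepsilon).$$

The expected input energy in experiment $l$ is
$$\sum_ah_a\nu_a\le E\sum_ag_a\nu_a\le E\xi_l^{-2}\sum_{j\le l}w_jD_j\lesssim E\xi_l^{-2}d^42^{(2\alpha+1)l}.$$
These terms sum to $O(Ed^42^{(2\alpha+1)L})=O(Ed^4\varepsilon^{-4\alpha-2})$.

To obtain a fixed number of uses, set $N=\lceil10\sum_l\mu_l\rceil$ and draw all Poisson counts in advance. If their sum exceeds $N$, which has probability at most $0.1$, send no probes and return an arbitrary channel. Fill every unused slot with $|1\rangle$. This does not increase the probe energy. The learner is nonadaptive and succeeds with probability at least $0.8$.

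**Part (ii).** Let $M$ be the largest integer with $2C_1^2\sqrt{x_M}\,\varepsilon\le c_1/2$. Then $x_M\asymp\varepsilon^{-2}$, and $M$ is large when $\varepsilon_0$ is small. Run an $\varepsilon$-accurate learner on the random channel $\mathcal N_W$. Let $\Pi_{T_u}$ project onto the levels in $T_u$, and put
$$N_u=\mathbb E_W\sum_t\operatorname{tr}\Pi_{T_u}\omega_t .$$

Fix $u\le M$. When the learner succeeds, (13) gives $\sum_j\pi_{uj}e_{uj}\le c_1/2$. The indices with $e_{uj}\le c_1$ then carry at least half of the weight $\pi_{uj}$. Hence
$$\sum_{j\in\mathcal J_u}\pi_{uj}\,\mathbb P(e_{uj}\le c_1)\ge\frac13 . \tag{14}$$

Fix $j\in\mathcal J_u$, and condition on all blocks of the random isometries other than $W_{uj}$. Then $W_{uj}$ is a Haar isometry into the orthogonal complement $\mathcal K$, within $\mathbb C^{B_j}\otimes\mathcal F_j$, of the other columns of $W_j$. We check the assumptions of Section 5.1 with $(s,r,m)=(q_u,q_j,m_j)$.

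- We have $\dim\mathcal K\ge q_jm_j/2\ge q_u$.
- We have $m_j\le q_uq_j$, because $2(M-j)\le j\le u+j$.
- The operator $V_0=V-\sqrt{\delta_{uj}}\,W_{uj}\Pi_{T_u}$ is fixed by the conditioning. By (12), it satisfies (8) with $\delta=\delta_{uj}$.

Apply Proposition 5.2 and average over the conditioning. Using (11),
$$\mathbb P(e_{uj}\le c_1)\le C_2\frac{\delta_{uj}N_u}{p_{uj}}+2e^{-c_2p_{uj}/2}=\frac{C_2x_uN_u}{C_1^2\Lambda_u}+2e^{-c_2p_{uj}/2}.$$
Since $p_{uj}\ge2^{2M/3}$, the last term is at most $1/6$ for small $\varepsilon_0$. Comparison with (14) gives $N_u\gtrsim\Lambda_u/x_u$. Also $p_{uj}\asymp d^42^{2M}2^{u-j}$ and $2^{2M}=x_M^{2\alpha}\asymp\varepsilon^{-4\alpha}$. Therefore
$$N_u\gtrsim d^4\varepsilon^{-4\alpha}\sum_{j\in\mathcal J_u}2^{(j-u)(1/\alpha-1)}\qquad\text{for every }u\le M. \tag{15}$$

The sets $T_u$ are disjoint, and every $N_u$ is an average under the same prior. So $N\ge\sum_uN_u$, and we may add the bounds (15).

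- If $\alpha<1$, the term $(u,j)=(0,M)$ equals $x_M^{1-\alpha}\asymp\varepsilon^{2\alpha-2}$.
- If $\alpha=1$, there are of order $M^2$ terms, each equal to one.
- If $\alpha>1$, there are of order $M$ terms with $u=j$, each equal to one.

Since $M\asymp\log(1/\varepsilon)$, we obtain $N\gtrsim d^4\mathcal R_\alpha(\varepsilon)$ in every case.

Finally, (10) shows that each level in $T_M$ has energy at least $E(x_M/C_1-1)\gtrsim E\varepsilon^{-2}$. Taking $u=M$ in (15) gives
$$\mathcal E\gtrsim E\varepsilon^{-2}N_M\gtrsim E\,d^4\varepsilon^{-4\alpha-2}. \qquad\blacksquare$$

## 7. Discussion

Theorem 3.1 gives the exact order of both costs of learning an energy-limited channel, including the logarithmic factors. The gain over a square cutoff comes from the geometry of the factor. A square cutoff at scale $2^L$ retains of order $d^42^{4\alpha L}$ entries of the Choi matrix, whereas the hyperbolic cross retains $O(d^4L2^{2\alpha L})$.

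Several questions remain. Our constants depend on the number of modes, and we have not optimized this dependence. The learner uses a reference system and collective non-Gaussian measurements, and we make no claim about its computational cost. The optimal cost with coherent-state probes and homodyne detection may be larger. Smaller classes also need a separate analysis. Unitary channels may benefit from coherent repetition, as in [11], and the parametric problem for Gaussian channels raised in [17] is not addressed here. For measurements on a bounded number of outputs at a time, one may hope to adapt the recent lower bounds for states [13, 2].
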